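\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\im}{Im}
\newcommand{\m}{\mathfrak m}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Syzygy Theorems via a Homotopy on a Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffith and Seceleanu proved the Syzygy Theorem over an unramified Cohen--Macaulay local ring of mixed characteristic $p$ for modules whose higher $\Ext$ functors are killed by $p$, and for quotients by prime ideals. We give a short proof. Counting eigenvalues shows that a homotopy for $p$ on the minimal resolution has unit entries, and the rank bound is then obtained entirely over $R/(p)$. The argument needs no superficial elements, no lifting of order ideals, no theorem in characteristic zero and no perfectoid methods. It applies to any local ring in which $p$ is a non-zerodivisor outside the square of the maximal ideal. We also give short proofs of the two Weak Order Ideal Theorems of the same authors.
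\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a local ring, $x\in\m$ a non-zerodivisor and $\bar R=R/(x)$. Reducing a $k$th syzygy modulo $x$ keeps its rank but in general leaves only a $(k-1)$st syzygy. Rank bounds imported from $\bar R$ therefore fall short by one. Our purpose is to recover the missing unit by a direct argument when $x$ annihilates a suitable $\Ext$ functor.

Rings are commutative and Noetherian, and modules are finitely generated. A module $E$ is a \emph{$k$th syzygy} if there is an exact sequence $0\to E\to L_{k-1}\to\cdots\to L_0$ with each $L_i$ free; for $k=0$ this is no condition. The rank of a module of finite projective dimension is the alternating sum of its Betti numbers. The \emph{Syzygy Theorem} is the assertion that a non-free $k$th syzygy of finite projective dimension has rank at least $k$. Evans and Griffith \cite{EG1} obtained it in equal characteristic from a bound on the following ideals.

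\begin{defn}
The \emph{order ideal} of an element $e$ of an $A$-module $E$ is $O_E(e)=\{f(e)\mid f\in\Hom_A(E,A)\}$. The unit ideal has infinite grade and height.
\end{defn}

\begin{thm}[Order Ideal Theorem; \cite{EG1,EG2}, {\cite[Corollary 9.5.3]{BH}}]\label{OIT}
Let $(A,\mathfrak n)$ be a local ring containing a field and $N$ a $k$th syzygy of finite projective dimension over $A$. Then $\grade O_N(u)\geq k$ for all $u\in N\setminus\mathfrak nN$.
\end{thm}

We say that the Order Ideal Theorem \emph{holds over} a local ring if this conclusion is true there for all $k$ and $N$. Following the graded case \cite{EG3}, Griffith and Seceleanu \cite{GS} asked for only one good generator.

\begin{defn}
A $k$th syzygy $E$ over $R$ has the \emph{weak order ideal property} if $\grade O_E(e)\geq k$ for some $e\in E\setminus\m E$.
\end{defn}

They proved two criteria for this property, and from the first they deduced their principal result on ranks.

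\begin{thm}[{\cite[Theorem 4.9 and Corollary 4.10]{GS}}]\label{main}
Let $(R,\m)$ be a Cohen--Macaulay local ring of mixed characteristic $p$ with $p\notin\m^2$, and let $M$ be a module of finite projective dimension.
\begin{enumerate}
\item If $p\Ext_R^{k+1}(M,\cdot)\equiv0$ for some $k>0$, then for all $j\geq k$ every non-free $j$th syzygy of $M$ has rank at least $j$.
\item If $M=R/Q$ with $Q$ prime, then the same is true for all $j$.
\end{enumerate}
\end{thm}

We know of two proofs. The one in \cite{GS} maps a syzygy to the next one modulo $p$, and uses superficiality of $p$ to see that some minimal generator is hit. It then lifts an order ideal to $R$. Finally it passes to a rank bound by inverting $p$ and invoking the Syzygy Theorem in characteristic zero. The other proof goes through the Syzygy Theorem for all local rings, which follows from Andr\'e's direct summand theorem \cite{An} by work of Hochster \cite{Ho}. That route rests on perfectoid algebra, even in its shortened forms \cite{Bh,Ma}. In the case $pM=0$ there is also Shamash's description of the resolution \cite{Sh,Av}, and there are results of Dutta \cite[Theorem 2.11]{Du} on order ideals of arbitrary minimal generators.

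We keep the comparison map of \cite{GS} and replace the rest by two observations. First, the rank induction of Evans and Griffith can be started from a $(k-1)$st syzygy, provided that one element has an order ideal of grade $k$. So there is no need to return from $R/(p)$ to $R$. Second, the comparison map is part of a homotopy, and the linear part of the homotopy equation forces it to hit a minimal generator.

Section 2 contains the first observation and Section 3 the second, together with the proof of Theorem \ref{main}. Section 4, which that proof does not use, treats the two criteria \cite[Theorems 4.4 and 5.2]{GS}. The last section comments on the hypotheses. No result of \cite{GS} is assumed.

We use three standard facts about a module $N$ of finite projective dimension over a local ring $A$.
\begin{enumerate}
\item[(a)] $N$ is a $k$th syzygy if and only if each localization $N_P$ is free or has depth at least $k$ (\cite{AB}; a direct proof is in \cite{HoN}). In that case $N_P$ is free whenever $\depth A_P\leq k$, by the Auslander--Buchsbaum formula.
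\item[(b)] If $N$ is a nonzero first syzygy, then $\rank N>0$.
\item[(c)] If $N$ is a $k$th syzygy with $k\geq1$ and $x$ is a non-zerodivisor in the maximal ideal, then $N/xN$ is a $(k-1)$st syzygy over $A/(x)$ with the same Betti numbers as $N$.
\end{enumerate}
A bar denotes reduction modulo $x$ unless we say otherwise.

\section{One order ideal on the hypersurface bounds the rank}

The next lemma is the induction of \cite{EG1}, with $N$ required to be only a $(k-1)$st syzygy.

\begin{lem}\label{induction}
Suppose that the Order Ideal Theorem holds over a local ring $A$, and let $k\geq1$. Let $N$ be a non-free $(k-1)$st syzygy of finite projective dimension. If $\grade O_N(e)\geq k$ for some $e\in N$, then $\rank N\geq k$. In particular, the Syzygy Theorem holds over $A$.
\end{lem}

\begin{proof}
Since $O_N(e)$ contains a non-zerodivisor, $Ae\cong A$. Thus $N'=N/Ae$ has finite projective dimension and rank equal to $\rank N-1$. It is not free, because $N$ is not. This settles $k=1$.

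Let $k\geq2$ and let $P$ be a prime. If $\depth A_P<k$, then $O_N(e)\not\subseteq P$, so $e$ generates a direct summand of the free module $N_P$, and $N'_P$ is free. If $\depth A_P\geq k$, then
\[
\depth N'_P\geq\min\{\depth A_P-1,\ \depth N_P\}\geq k-1 .
\]
By (a), $N'$ is a $(k-1)$st syzygy. Its minimal generators therefore have order ideals of grade at least $k-1$, and induction on $k$ gives $\rank N'\geq k-1$.
\end{proof}

\begin{prop}\label{compare}
Let $x\in\m$ be a non-zerodivisor such that the Order Ideal Theorem holds over $\bar R$, and let $k\geq1$. Let $E$ be a non-free $k$th syzygy over $R$ and $N$ a $k$th syzygy over $\bar R$, both of finite projective dimension. If there is a map $\varphi:\bar E\to N$ with $\im\varphi\not\subseteq\m N$, then $\rank E\geq k$.
\end{prop}

\begin{proof}
Choose $e\in E$ with $\varphi(\bar e)\notin\m N$. Composing functionals with $\varphi$ shows that $O_{\bar E}(\bar e)\supseteq O_N(\varphi(\bar e))$, an ideal of grade at least $k$. By (c), Lemma \ref{induction} applies to $\bar E$.
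\end{proof}

\section{Syzygy Theorem via the linear part of a homotopy}

Let $M$ be an $R$-module of finite projective dimension with minimal free resolution $(\mathbf F,d)$. For $i\geq1$ put $Z_i=\im d_i\cong F_i/Z_{i+1}$ and $r_i=\rank Z_i$, so that $\rank F_i=r_i+r_{i+1}$. Every $j$th syzygy of $M$ is the direct sum of $Z_j$ and a free module. The Syzygy Theorem for $j$th syzygies of $M$ thus says that $r_j\geq j$ if $j<\pd M$.

\begin{lem}\label{eigen}
Let $x\in\m\setminus\m^2$. Suppose that maps $s_i:F_i\to F_{i+1}$, given for $i\geq k$, satisfy
\begin{equation}\label{htpy}
d_{i+1}s_i+s_{i-1}d_i=x\cdot\mathrm{id}_{F_i}\qquad\text{for all } i>k .
\end{equation}
Then $\im s_j\not\subseteq\m F_{j+1}$ for $k\leq j<\pd M$.
\end{lem}

\begin{proof}
As $x\notin\m^2$, there is an $R$-linear map $\lambda:\m\to R/\m$ with $\lambda(x)=1$. Fix bases of the $F_i$. Let $D_i$ be the matrix obtained by applying $\lambda$ to the entries of $d_i$, and let $\sigma_i$ be the reduction of $s_i$ modulo $\m$. Applying $\lambda$ to \eqref{htpy} gives
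\[
D_{i+1}\sigma_i+\sigma_{i-1}D_i=1\qquad\text{for all } i>k .
\]
We claim that for $i>k$ the characteristic polynomial of $\sigma_{i-1}D_i$ is $(t-1)^{r_i}\,t^{r_{i+1}}$. This is trivial for $i>\pd M$, and we descend from $i+1$ to $i$. The products $\sigma_iD_{i+1}$ and $D_{i+1}\sigma_i$ have the same characteristic polynomial up to a power of $t$. The second has size $r_i+r_{i+1}$, so its characteristic polynomial is $(t-1)^{r_{i+1}}\,t^{r_i}$. Subtracting it from the identity exchanges the eigenvalues $0$ and $1$, which proves the claim.

If $k\leq j<\pd M$, then $r_{j+1}>0$ by (b). Hence $1$ is an eigenvalue of $\sigma_jD_{j+1}$, and $\sigma_j\neq0$.
\end{proof}

\begin{thm}\label{general}
Let $(R,\m)$ be a local ring and $x\in\m\setminus\m^2$ a non-zerodivisor such that the Order Ideal Theorem holds over $\bar R$. If $\pd M<\infty$ and $x\Ext_R^{k+1}(M,\cdot)\equiv0$ for some $k>0$, then $r_j\geq j$ for $k\leq j<\pd M$.
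\end{thm}

\begin{proof}
The map $d_{k+1}:F_{k+1}\to Z_{k+1}$ is a cocycle of $\Hom_R(\mathbf F,Z_{k+1})$. By hypothesis $xd_{k+1}=fd_{k+1}$ for some $f:F_k\to Z_{k+1}$. Lifting $f$ through $d_{k+1}$ yields $s_k:F_k\to F_{k+1}$ satisfying the case $i=k$ of
\begin{equation}\label{dsd}
d_{i+1}s_id_{i+1}=x\,d_{i+1}.
\end{equation}
If \eqref{dsd} holds for $i-1$, then $x-s_{i-1}d_i$ maps $F_i$ into $\ker d_i=\im d_{i+1}$, so it has the form $d_{i+1}s_i$. This is \eqref{htpy}, and composing on the right with $d_{i+1}$ gives \eqref{dsd} for $i$. We thus obtain $s_i$ for all $i\geq k$.

Let $k\leq j<\pd M$. By \eqref{dsd}, the map $d_{j+1}s_j:F_j\to Z_{j+1}$ sends $Z_{j+1}$ into $xZ_{j+1}$. It therefore induces
\[
\varphi:\bar Z_j=F_j/(Z_{j+1}+xF_j)\longrightarrow\bar Z_{j+1}.
\]
Since $\mathbf F$ is minimal, Lemma \ref{eigen} shows that $\im\varphi\not\subseteq\m\bar Z_{j+1}$. By (c), $\bar Z_{j+1}$ is a $j$th syzygy of finite projective dimension over $\bar R$. Proposition \ref{compare} now gives $r_j\geq j$.
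\end{proof}

\begin{cor}\label{primes}
Let $R$ and $x$ be as in Theorem \ref{general}, and let $Q$ be a prime ideal of finite projective dimension. Then the Syzygy Theorem holds for all syzygies of $M=R/Q$.
\end{cor}

\begin{proof}
We use the two cases of \cite[Theorem 4.8]{GS}. If $x\in Q$, then Theorem \ref{general} applies with $k=1$. Otherwise $x$ is regular on $M$, so $\bar{\mathbf F}$ is a minimal free resolution over $\bar R$ with the same numbers $r_j$, and Lemma \ref{induction} applies.
\end{proof}

\subsection{Application to mixed characteristic}

\begin{proof}[Proof of Theorem \ref{main}]
The ring $R/(p)$ contains a field. If $p$ is a non-zerodivisor, apply Theorem \ref{general} and Corollary \ref{primes} with $x=p$. The Cohen--Macaulay hypothesis is not needed for this.

It is a standing assumption in \cite[Section 4]{GS} that the element $x=p$ is regular. If it is not, then nothing is lost modulo $p$, and the result is already covered by the following theorem of Bruns (\cite{Br2}, \cite[Theorem 9.5.5]{BH}). Let $0\to G_s\to\cdots\to G_0$ be a minimal complex of finite free modules over a local ring $A$ containing a field, with $G_s\neq0$. Put $r_i=\sum_{l\geq i}(-1)^{l-i}\rank G_l$, and let $I_i$ be the ideal of $r_i\times r_i$ minors of the $i$th differential. If $\dim A/I_i\leq\dim A-i$ for $1\leq i\leq s$, then $r_j\geq j$ for $1\leq j<s$.

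When $p$ is a zerodivisor in the Cohen--Macaulay ring $R$, we have $\dim R/(p)=\dim R$. The ideal of $r_i\times r_i$ minors of $d_i$ has grade at least $i$ in $R$, by the Buchsbaum--Eisenbud criterion. So Bruns's theorem applies to $\mathbf F/p\mathbf F$, for every $M$ of finite projective dimension.
\end{proof}

\section{Weak Order Ideal Theorems via reduction modulo $x$}

The criteria of \cite{GS} concern order ideals over $R$ itself, so here we must lift from $\bar R$. The lemma below takes the place of the height comparison of \cite{EG3} and needs no Serre condition. It uses the classical basic element theorem (\cite{Br1}, \cite[Chapter 2]{EG4}): if $k\geq 1$ and $E_P$ is free of rank at least $k$ at every prime with $\depth R_P<k$, then some $e\in E\setminus\m E$ is part of a basis of all these $E_P$. Such an $e$ has $\grade O_E(e)\geq k$; compare \cite[Remark 3.2]{GS}.

\begin{lem}\label{lift}
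Let $x\in\m$ be a non-zerodivisor and $E$ a $k$th syzygy of finite projective dimension, $k\geq1$. If $\height O_{\bar E}(\bar e)\geq k$ for some $e\in E\setminus\m E$, then $E$ has the weak order ideal property.
\end{lem}

\begin{proof}
Put $I=O_E(e)+(x)$. If $E$ is non-free at every prime containing $I$, then $\grade I\geq k+1$ by (a). In a local ring, adjoining an element of $\m$ raises grade by at most one, so $\grade O_E(e)\geq k$.

Otherwise $E_Q$ is free for some minimal prime $Q$ of $I$. Then $I_Q$ is generated by $x$ and the coordinates of $e$ in a basis of $E_Q$, so $\height Q\leq\rank E+1$. These coordinates lie in $QR_Q$, so $O_{\bar E}(\bar e)\subseteq Q/(x)$ and $\height Q\geq k+1$. Hence $\rank E\geq k$, and the basic element theorem applies.
\end{proof}

\subsection{Superficial elements}

An element $x\in\m$ is \emph{superficial} with respect to $Z$ if, for some $c$, one has $(\m^{i+1}Z:_Zx)\cap\m^cZ=\m^iZ$ for all $i\geq c$.

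\begin{thm}[{\cite[Theorem 4.4]{GS}}]\label{first}
Let $E\neq0$ be a $k$th syzygy of finite projective dimension over a local ring $R$, with $k\geq1$. Let $0\to Z\to F\to E\to0$ be exact with $F$ free. Let $x\in\m$ be a non-zerodivisor, let $n\geq1$, and write bars for reduction modulo $x^n$. Suppose that
\begin{enumerate}
\item $x$ is superficial with respect to $Z$;
\item $x^n\Ext^1_R(E,Z)=0$ and $Z\subseteq\m^nF$;
\item $\height O_{\bar Z}(\bar u)\geq k$ for all $\bar u\in\bar Z\setminus\m\bar Z$.
\end{enumerate}
Then some $e\in E\setminus\m E$ satisfies $\height O_E(e)\geq\grade O_E(e)\geq k$.
\end{thm}

\begin{proof}
We may assume $Z\neq0$, since otherwise $E$ is free. By (2), multiplication by $x^n$ on $Z$ extends to $f:F\to Z$, and $f$ induces $\varphi:\bar E\to\bar Z$. If $\im f\subseteq\m Z$, then
\[
x^nZ=f(Z)\subseteq\m^nf(F)\subseteq\m^{n+1}Z .
\]
The map $x^n:\m^cZ/\m^{c+1}Z\to\m^{c+n}Z/\m^{c+n+1}Z$ is then zero. It is injective by (1), so $\m^cZ=0$, which is impossible because $x$ is regular on $Z$. Hence $\varphi(\bar e)\notin\m\bar Z$ for some $e\in E$, necessarily outside $\m E$. Now $O_{\bar E}(\bar e)\supseteq O_{\bar Z}(\varphi(\bar e))$, and we conclude by (3) and Lemma \ref{lift} for the element $x^n$.
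\end{proof}

\subsection{Change of rings}

In the second criterion we make explicit the Order Ideal Theorem on the hypersurface and the range of $k$, both of which are used in \cite[Section 5]{GS}. A dimension count replaces the diagrams given there.

\begin{thm}[{\cite[Theorem 5.2]{GS}}]\label{second}
Let $x\in\m$ be a non-zerodivisor such that the Order Ideal Theorem holds over $\bar R=R/(x)$. Let $M$ have finite projective dimension over $S=R/(x^n)$, where $n\geq1$, and let $K_i$ be its $i$th minimal syzygy over $S$. If $1\leq k<\pd_SM-1$ and $\rank K_{k-1}\leq2k-1$, then the $k$th minimal $R$-syzygy $Z_k$ of $M$ has the weak order ideal property and rank at least $k$.
\end{thm}

\begin{proof}
For $n>1$ the $S$-module $\bar R$ has a resolution of period two, so the modules $\Tor_i^S(M,\bar R)$ with $i>0$ are periodic and hence zero. Thus, for every $n$, the module $\bar K_i$ is an $i$th syzygy of finite projective dimension over $\bar R$, of rank $\rho_i=\rank K_i$, and it is non-free for $i<\pd_SM$. Also $\pd_RM=\pd_SM+1$, so $Z_k$ is not free.

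Write $T_i^R=\Tor_i^R(M,R/\m)$ and $T_i^S=\Tor_i^S(M,R/\m)$. A comparison of the two minimal resolutions induces $\varphi:\bar Z_k\to\bar K_k$, and $\varphi$ reduces modulo $\m$ to the natural map $T_k^R\to T_k^S$. If this map were zero, the change of rings sequence for the hypersurface $S$ would give a finite exact sequence
\[
\cdots\to T^R_{k+2}\to T^S_{k+2}\to T^S_{k}\to T^R_{k+1}\to T^S_{k+1}\to T^S_{k-1}\to T^R_k\to0 .
\]
Its alternating sum of dimensions yields $r_k=\rho_{k-1}-\rho_{k+1}$. The Syzygy Theorem over $\bar R$, applied to $\bar K_{k+1}$ and to $\bar Z_k$, would then give
\[
k-1\leq r_k\leq(2k-1)-(k+1)=k-2 .
\]
So $\im\varphi\not\subseteq\m\bar K_k$. Proposition \ref{compare} gives the rank bound, and its proof supplies the element required by Lemma \ref{lift}.
\end{proof}

\section{Final remarks on the hypotheses}

The hypothesis on $E$ in Theorem \ref{first} is not displayed in \cite[Theorem 4.4]{GS}, but it is a hypothesis of Lemma 4.3 there, on which that theorem rests. It cannot simply be omitted. For $R$ regular and $x\in\m\setminus\m^2$, the module $E=R/(x)$ satisfies (1)--(3) with $F=R$ and $n=1$, and all its order ideals are zero.

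The proof of Theorem \ref{first} shows that an element $x$ which is regular and superficial on $Z\neq0$ satisfies $x^nZ\not\subseteq\m^{n+1}Z$ for all $n$. In particular $x\notin\m^2$, so Theorem \ref{general} and Corollary \ref{primes} cover the superficial elements of \cite[Theorems 4.6 and 4.8]{GS}. The condition $x\notin\m^2$ is strictly weaker. In the Cohen--Macaulay ring $\mathbb Z_p[[t,y_1,\dots,y_d]]/(p^2-t^3)$ we have $p\notin\m^2$ and $p^2\in\m^3$, so $p$ is superficial with respect to no nonzero syzygy. Lemma \ref{eigen} applies to this ring all the same.

That lemma is the only place where $x\notin\m^2$ is used, and it gives no information about $x=p^s$ with $s>1$. For the Syzygy Theorem for arbitrary modules in mixed characteristic one still relies on \cite{An}.

\end{document}
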